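\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,dsfont}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\Vb}{\overline{V}}

\title{Local digital algorithms for all specific intrinsic volumes of Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
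\maketitle

\begin{abstract}
We determine which specific intrinsic volumes of a stationary Boolean model in $\R^d$ can be estimated without asymptotic bias by a weighted sum of configuration counts. For isotropic models with sufficiently regular convex grains, all of them can: we give explicit weights for $2\times\dots\times2$ configurations in every dimension. H\"orrmann and Svane obtained such weights for $d=3$, and for the Euler characteristic only when the grains are balls. Neither of our hypotheses can be dropped, whatever the size of the configurations. Without regularity, only volume and surface area can be estimated in this way, and without isotropy, only volume.
\end{abstract}

\section{Introduction}

A binary digital image of a set $Z\subseteq\R^d$ records which points of a lattice $a\La$ belong to $Z$. These points are called black, the others are called white, and $a>0$ is the grid width. A local algorithm counts how often each pattern of black and white points appears in the $n\times\dots\times n$ cells of the image and returns a weighted sum of the counts. Such algorithms are widely used to estimate intrinsic volumes, and one would like their mean to tend to the true value as $a\to0$.

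For a deterministic set on a randomly translated lattice this is rarely the case. Kampf \cite{kampf2} and Svane \cite{am3} proved negative results for unions of polytopes and for polytopes. For smooth sets, \cite{am3} rules out the surface area and, if $d\geq3$, the integrated mean curvature. It leaves the intrinsic volumes $V_q$ with $0<q<d-2$ open.

Here $Z$ will be a stationary Boolean model with convex grains, and the targets are its specific intrinsic volumes $\Vb_q(Z)$. Ohser, Nagel and Schladitz \cite{nagel} showed that their surface area estimator is asymptotically unbiased for isotropic models, and they computed the bias of their other estimators for balls in $\R^3$. Svane \cite{am} found the asymptotically unbiased weights in the plane. H\"orrmann and Svane \cite{HS} proved that there are no such weights for $q=d-1$, nor for $q=d-2\geq1$, if the model may be non-isotropic. For isotropic models in $\R^3$ they found weights for $q=1,2$ when the grains are $\eps$-regular, and for $q=0$ when the grains are balls with radii bounded from below.

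We treat all $d\geq2$ and all $q$. Our first result completes the non-isotropic case.

\begin{thm*}
For every lattice and every $n$ there are two stationary Boolean models with $\eps$-regular grains whose $n\times\dots\times n$ configurations have the same probabilities for all small $a$, but whose values of $\Vb_q$ differ for every $q<d$.
\end{thm*}

Thus only the specific volume has an asymptotically unbiased local estimator, even if the weights may depend on $a$ in an arbitrary way. The same example settles the cases left open in \cite{am3}.

The main result concerns isotropic models. It uses a regularity condition $(R_k)$, see Condition~\ref{cond1}. This holds for $\eps$-regular grains and for balls with any admissible radius distribution. For $d\leq3$ it also holds for uniformly $C^1$ grains containing a ball of fixed radius.

\begin{thm*}
Let $0\leq q<d$ and let $\La$ have an orthogonal basis. The local algorithm based on $2\times\dots\times2$ configurations with the weights \eqref{weights} is asymptotically unbiased for $\Vb_q(Z)$ for every stationary, isotropic Boolean model in $\R^d$ satisfying $(R_{d-q})$. For $\eps$-regular grains the bias is $O(a)$, and if $q\geq1$ the weights can be corrected so that it is $O(a^2)$.
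\end{thm*}

In particular, the specific Euler characteristic can be estimated in every dimension and for general smooth grains. For $\Z^3$ the weights are written out in \eqref{w3D}. Asymptotically unbiased $2\times\dots\times2$ algorithms also exist on almost every non-orthogonal lattice, and on every lattice if $d-q\leq3$. On the remaining lattices a larger $n$ suffices.

As in \cite{nagel,am,HS}, the starting point is that configuration probabilities are determined by the mean volumes $EV_d(K\oplus aS)$, where $K$ is the typical grain and $S$ is finite. In \cite{HS}, $S$ is replaced by its convex hull. By estimates of Kampf \cite{kampf} this costs $O(a^3)$, which is too much once $d-q\geq3$. For balls the error can be expanded by a formula of Kampf and Kiderlen \cite{markus}. We do not expand the error. Instead we choose combinations of sets $S$ in which it cancels at every boundary point of $K$ whose normal is not close to a few subspaces of high codimension. We then show that the unit cell carries enough of these combinations.

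Some regularity is necessary.

\begin{thm*}
If $q\leq d-2$, then no local algorithm, for any lattice and any $n$, is asymptotically unbiased for $\Vb_q(Z)$ for all stationary, isotropic Boolean models with parallelotopes as grains.
\end{thm*}

For $q=d-2$ this shows that $(R_2)$ is sharp, in the sense that the $o(t^2)$ in its definition cannot be replaced by $O(t^2)$. We do not know whether $(R_k)$ is sharp for $k\geq3$, or whether any lattice really requires $n>2$.

Section~\ref{Prelim} recalls the facts we need from convex and stochastic geometry. Section~\ref{hitmiss} contains the cancellation argument and the resulting asymptotic formulas. Local algorithms are defined in Section~\ref{dig}, where the first theorem is proved. The main theorem is proved in Section~\ref{isotropy} and the third theorem in Section~\ref{para}.

\section{Preliminaries}\label{Prelim}

Throughout, $d\geq2$ and $Z$ is a stationary Boolean model in $\R^d$ with intensity $\gamma>0$. Its typical grain $K$ is a random convex body with interior points such that $EV_d(K\oplus B^d)<\infty$. Here $B^d$ is the unit ball and $\oplus$ is Minkowski addition. The model is isotropic if the law of $K$ is rotation invariant.

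We write $\check S=-S$, and $B(x,t)$ for the closed ball with centre $x$ and radius $t$. The support function and the support set of a compact set $S$ are
\[
h(S,u)=\max_{s\in S}\langle s,u\rangle,\qquad F(S,u)=\{s\in S\mid\langle s,u\rangle=h(S,u)\}.
\]
Further, $\kappa_j$ is the volume of $B^j$, $\beta_j=j!\,\kappa_j$, and $[k]=\{1,\dots,k\}$. The coefficient of $t^k$ in a power series $g$ is $[t^k]g$. The letter $\rho$ denotes a uniform random rotation, and $M$ denotes constants that may change from line to line.

We use the Steiner formula in its local form \cite[Section 4.2]{schneider}. For $x\notin K$, let $y(x)$ be the nearest point of $K$ and let $u(x)$ be the unit vector in the direction $x-y(x)$. There are non-negative measures $\mu_1,\dots,\mu_d$ on $\partial K$ such that, for measurable $g,\tau\geq0$,
\begin{equation}\label{steiner}
\int_{\R^d\setminus K}g(y(x))\one_{\{\dist(x,K)\leq\tau(y(x))\}}\,dx=\sum_{i=1}^d\int_{\partial K}g\,\tau^i\,d\mu_i .
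\end{equation}
The total mass of $\mu_i$ is $\kappa_iV_{d-i}(K)$, and $\mu_1$ is the Hausdorff measure $\Ha^{d-1}$ on $\partial K$.

The intrinsic volumes are additive, and the polynomial $\sum_mt^mV_m(P)$ is multiplicative under Minkowski sums of convex bodies in orthogonal subspaces. If $\Gamma$ is an $m\times d$ matrix with independent standard normal entries, then Tsirelson's formula \cite{tsirelson} states that
\begin{equation}\label{gauss}
V_m(P)=(2\pi)^{m/2}\beta_m^{-1}EV_m(\Gamma P).
\end{equation}
In particular, $V_1(P)=\sqrt{2\pi}\,Eh(P,\xi)$ for a standard normal vector $\xi$.

The specific intrinsic volumes are $\Vb_q(Z)=\lim_{r\to\infty}EV_q(Z\cap rB^d)/V_d(rB^d)$. For $q<d$ and a fixed grain distribution, $e^{\gamma EV_d(K)}\Vb_q(Z)$ is a polynomial in $\gamma$ by \cite[Theorem 9.1.5]{SW}. It begins as
\begin{equation}\label{specific}
e^{\gamma EV_d(K)}\Vb_q(Z)=\gamma EV_q(K)+O(\gamma^2).
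\end{equation}
If $q=0$ and $K$ is deterministic, the same theorem and the identity $\int V_0(K\cap(K+z))\,dz=V_d(K\oplus\check K)$ give
\begin{equation}\label{specific0}
e^{\gamma V_d(K)}\Vb_0(Z)=\gamma-\frac{\gamma^2}{2}\big(V_d(K\oplus\check K)-2V_d(K)\big)+O(\gamma^3).
\end{equation}

For an isotropic model, put
\[
x_j=\gamma\,\frac{\beta_j\beta_{d-j}}{\beta_d}\,EV_{d-j}(K),\quad 0\leq j\leq d,\qquad x_{d+1}=0.
\]
The rotational mean value formula \cite[Theorem 6.1.1]{SW} says that
\begin{equation}\label{kin}
\gamma EV_d(K\oplus P)=\sum_{j=0}^dx_jV_j(P)
\end{equation}
for every convex body $P$. With $k=d-q\geq1$, the Miles formulas \cite[Theorem 9.1.4]{SW} take the form
\begin{equation}\label{Miles}
\Vb_q(Z)=-\frac{\beta_d}{\beta_q}\,e^{-x_0}\,[t^k]\exp\Big(-\sum_{j=1}^d\frac{x_j}{\beta_j}t^j\Big).
\end{equation}

We write $\lambda\vdash k$ if $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ is a partition of the integer $k$. Let $\mathcal P_k$ be the space of polynomials spanned by the monomials $x_{\lambda_1}\cdots x_{\lambda_\ell}$ with $\lambda\vdash k$. By \eqref{Miles}, $e^{x_0}\Vb_{d-k}(Z)$ is given by a fixed element of $\mathcal P_k$.

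\section{Hit-and-miss probabilities for isotropic Boolean models}\label{hitmiss}

In this section $Z$ is isotropic, although the next two formulas hold for every Boolean model. For a finite set $S$ we have \cite[Section 9.1]{SW}
\begin{equation}\label{exp}
p_a(S):=P(aS\subseteq\R^d\setminus Z)=e^{-\gamma EV_d(K\oplus a\check S)},
\end{equation}
with $p_a(\emptyset)=1$. Inclusion and exclusion give
\begin{equation}\label{IE}
P(aB\subseteq Z,\ aW\subseteq\R^d\setminus Z)=\sum_{S\subseteq B}(-1)^{|S|}p_a(S\cup W).
\end{equation}

We measure the regularity of a grain by the oscillation of its normals. For $y\in\partial K$, let $\omega_K(y,t)\in[0,2]$ be the diameter of the set of all outer unit normals of $K$ at points of $\partial K\cap B(y,t)$. Put
\[
\Omega_j(t)=E\int_{(K\oplus tB^d)\setminus K}\omega_K(y(x),t)^{j+1}\,dx,\qquad
\omega^*_K(t)=\sup_{y\in\partial K}\omega_K(y,t).
\]
The grains are \emph{uniformly $C^1$} if $\omega_K^*(t)$ is a.s.\ bounded by a deterministic function that tends to $0$ with $t$. Let $r_K(y)$ be the largest radius of a ball in $K$ that contains $y$, and let $r(K)=\inf_{y\in\partial K}r_K(y)$.

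\begin{cond}\label{cond1}
For $1\leq k\leq d$, we say that $(R_k)$ holds if $\Omega_k(t)=o(t^k)$ as $t\to0$. We also say that $(R_d)$ holds if $(R_{d-1})$ holds and the grains are uniformly $C^1$.
\end{cond}

\begin{cond}\label{cond2}
The grains are $\eps$-regular, that is, $r(K)\geq\eps$ a.s.\ for some fixed $\eps>0$.
\end{cond}

Condition~\ref{cond2} is the regularity assumption of \cite{HS}, without the moment assumption on the diameter made there.

\begin{lem}\label{suff}
\begin{enumerate}
\item[(i)] $(R_1)$ always holds.
\item[(ii)] Under Condition~\ref{cond2}, $\Omega_j(t)=O(t^{j+2})$ for all $j\geq0$.
\item[(iii)] $(R_k)$ holds if $r(K)>0$ a.s.\ and $E[V_{d-1}(K)r(K)^{1-k}]<\infty$.
\item[(iv)] Suppose that the grains a.s.\ contain a ball of fixed radius $\eps$. If they have $C^1$ boundary, then $(R_2)$ holds. If $\omega^*_K(t)\leq Mt^\alpha$ a.s.\ with $\alpha>1-2/k$, then $(R_k)$ holds.
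\end{enumerate}
\end{lem}

By (iii), all $(R_k)$ hold for randomly rotated and scaled copies of one $\eps$-regular body, with no lower bound on the scale. By (i) and (iv), all $(R_k)$ hold if $d\leq3$ and the grains are uniformly $C^1$ and contain a ball of fixed radius.

\begin{proof}
Let $t\leq1$. At $\Ha^{d-1}$-almost every $y\in\partial K$ the normal is unique, and then $\omega_K(y,t)\to0$. So (i) follows from \eqref{steiner} and dominated convergence.

Suppose that $r=r_K(y)>0$. Let $u$ be the normal at $y$ and let $w$ be an outer unit normal at a point $y'\in\partial K\cap B(y,t)$. Since $y-ru+rw\in K$ and $\langle u,y'-y\rangle\leq0$,
\[
\tfrac r2|w-u|^2=r\langle w,w-u\rangle\leq\langle w,y'-y\rangle\leq\langle w-u,y'-y\rangle\leq t|w-u|.
\]
Hence
\begin{equation}\label{omega}
\omega_K(y,t)\leq4t/r_K(y),
\end{equation}
and (ii) follows from \eqref{steiner}.

For (iii), write $r=r(K)$. By \eqref{steiner} and \eqref{omega},
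\[
t^{-k}\Omega_k(t)\leq E\sum_{i=1}^d\kappa_it^{i-k}\min\{2,4t/r\}^{k+1}V_{d-i}(K).
\]
The sum tends to $0$ a.s. Monotonicity of mixed volumes gives $rV_{m-1}(K)\leq MV_m(K)$. So the terms with $i\leq k$ are at most $Mr^{i-k}V_{d-i}(K)\leq Mr^{1-k}V_{d-1}(K)$. The other terms are at most $MV_d(K\oplus B^d)$, and dominated convergence applies.

For (iv) we use the rolling lemma of Sch\"utt and Werner \cite{SchW}: if $K$ contains a ball of radius $\eps$, then
\[
\Ha^{d-1}(\{y\in\partial K\mid r_K(y)\geq s\})\geq(1-s/\eps)^{d-1}\Ha^{d-1}(\partial K),\qquad0\leq s\leq\eps.
\]
With \eqref{omega} this gives $\Ha^{d-1}(\{y\mid\omega_K(y,t)>\tau\})\leq M(t/\tau)\Ha^{d-1}(\partial K)$ for all $\tau>0$. Integrating against $(j+1)\tau^j\,d\tau$ over $[0,\omega_K^*(t)]$ bounds the first term in \eqref{steiner}. The other terms already contain a factor $t^2$. Thus
\[
\Omega_j(t)\leq Mt^2E\big[\omega_K^*(t)^jV_d(K\oplus B^d)\big],\qquad j\geq1,
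\]
which implies both claims.
\end{proof}

For a non-empty finite set $S$, the error made by passing to the convex hull is
\[
D(K,S)=V_d(K\oplus\conv\check S)-V_d(K\oplus\check S).
\]
It is the volume of the set of $z$ for which $K$ meets $z+\conv S$ but not $z+S$.

Consider a formal real linear combination $\sum_ic_iS_i$ of finitely many non-empty finite sets. We say that it \emph{cancels at} $u\in\R^d$ if, for every finite set $F$, the sum of those $c_i$ for which $F(S_i,u)$ is a translate of $F$ is zero. It has \emph{order} $j\in\{0,\dots,d\}$ if it cancels at every $u$ outside a finite union $\Lambda\ni0$ of linear subspaces of codimension at least $j$. Every combination has order $0$. The following proposition is the key estimate.

\begin{prop}\label{cancel}
Let $\sum_ic_iS_i$ have order $j$, and let $R>0$ be an upper bound for the diameters of the $S_i$. Then
\begin{equation}\label{lowV}
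\sum_ic_iV_m(\conv S_i)=0\qquad\text{for }0\leq m<j,
\end{equation}
and there is an $M$, depending only on the combination, such that
\begin{equation}\label{defbound}
\Big|\sum_ic_iED(K,aS_i)\Big|\leq M\,\Omega_j(4Ra)\qquad\text{for all }a>0.
\end{equation}
If $j=d$ and the grains are uniformly $C^1$, the left hand side of \eqref{defbound} vanishes for small $a$.
\end{prop}

\begin{proof}
Let $\mathcal V=\bigcup_i(S_i\oplus\check S_i)$, and let $L$ run through the $m$-dimensional subspaces spanned by subsets of $\mathcal V$. The expression of $V_m$ by faces and exterior angles can be written as
\[
V_m(\conv S_i)=\sum_L\int_{S^{d-1}\cap L^\perp}V_m(\conv F(S_i,u))\,du,
\]
where $du$ is the uniform probability measure. If $m<j$, then $\Lambda$ meets $S^{d-1}\cap L^\perp$ in a null set, and \eqref{lowV} follows.

We prove \eqref{defbound} in five steps. Put $t=4Ra$. The grain $K$ is fixed in the first four steps.

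\emph{Step 1: localisation.} Let
\[
f(x)=\max_{|w|=1}\big(\langle x,w\rangle-h(K,w)\big)
\]
be the signed distance from $x$ to $\partial K$, so that $K=\{f\leq0\}$. Order the points of $\R^d$ by their value of $f$, breaking ties lexicographically. For $x\notin K$, let $\nu_S(x)$ be the number of $s\in S$ such that $X=x+a(S-s)$ has $x$ as its first point and $\conv X$ meets $K$. A finite set misses $K$ exactly if its first point does. Assigning to each $z$ the first point of $z+aS$, we therefore get
\begin{equation}\label{loc}
D(K,aS)=\int_{\R^d\setminus K}\nu_S(x)\,dx.
\end{equation}
Note that $\nu_S\leq|S|$ and that $\nu_S$ does not change when $S$ is translated.

From now on $S$ is one of the $S_i$. Then $\conv X\subseteq B(x,Ra)$, so $\nu_S(x)=0$ unless $f(x)\leq Ra$. Fix $x$ with $0<f(x)\leq Ra$, and write $u=u(x)$ and $\omega=\omega_K(y(x),t)$.

Let $x'\in B(x,Ra)$ and let $w$ attain the maximum defining $f(x')$. Then $w$ is an outer normal at the boundary point $x'-f(x')w$. Since $|f(x')|\leq2Ra$, this point lies in $B(y(x),t)$. Hence, for every $x'\in B(x,Ra)$, there is a $w$ with
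\begin{equation}\label{subgr}
|w-u|\leq\omega\quad\text{and}\quad f(x'')\geq f(x')+\langle w,x''-x'\rangle\ \text{ for all }x''\in\R^d.
\end{equation}

\emph{Step 2: if $\nu_S(x)>0$, then $f(x)\leq Ra\omega$.} Let $X$ be a set counted by $\nu_S(x)$ and let $x''\in K\cap\conv X$. Choose $x'\in X$ with $\langle u,x''-x'\rangle\geq0$. By \eqref{subgr},
\[
0\geq f(x'')\geq f(x')-Ra\omega\geq f(x)-Ra\omega .
\]

\emph{Step 3: there is a $u'\in\R^d$ with $|u-u'|\leq M\omega$ such that}
\begin{equation}\label{round}
v\in\mathcal V,\ \langle u',v\rangle>0\quad\Longrightarrow\quad\langle u,v\rangle>R\omega .
\end{equation}
This is a case of Hoffman's error bound \cite{hoffman}, and we include the argument. Let $u''$ be the point nearest to $u$ in the convex cone generated by $\mathcal V_0=\{v\in\mathcal V\mid\langle u,v\rangle\leq R\omega\}$, and put $u'=u-u''$. Then $\langle u',u''\rangle=0$ and $\langle u',v\rangle\leq0$ for $v\in\mathcal V_0$, which gives \eqref{round}. By Carath\'eodory's theorem, $u''=\sum_vb_vv$ with $b_v\geq0$, where $v$ runs through a linearly independent subset of $\mathcal V_0$. As $\mathcal V$ is finite, $\sum_vb_v\leq M|u''|$ with $M$ depending only on $\mathcal V$. Thus
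\[
|u''|^2=\langle u,u''\rangle\leq R\omega\sum_vb_v\leq M\omega|u''|.
\]

\emph{Step 4: $\nu_S(x)=\nu_F(x)$, where $F=F(S,-u')$.} Fix $s_0\in F$. If $s'\in S\setminus F$, then $\langle u',s'-s_0\rangle>0$. By \eqref{round}, $\langle w,s'-s_0\rangle>0$ whenever $|w-u|\leq\omega$. Now let $s\in S$ and $z=x-as$. By \eqref{subgr},
\[
f(z+as')>f(z+as_0)\qquad\text{for all }s'\in S\setminus F.
\]
So $z+aS$ and $z+aF$ have the same first point. In particular, only elements $s\in F$ contribute to $\nu_S(x)$. Next, take a convex combination of the points of $z+aS$ and replace each $s'\in S\setminus F$ by $s_0$. By \eqref{subgr}, applied at the new point, this does not increase $f$. So $z+a\conv S$ meets $K$ exactly if $z+a\conv F$ does. This proves the claim.

\emph{Step 5: averaging.} The vector $u'$ does not depend on $i$. If $-u'\notin\Lambda$, then Step 4 and the cancellation at $-u'$ show that $\sum_ic_i\nu_{S_i}(x)=0$. Together with Steps 2 and 3, this gives
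\begin{equation}\label{pointwise}
\Big|\sum_ic_i\nu_{S_i}(x)\Big|\leq M\,\one_{\{f(x)\leq t\omega/4\}}\,\one_{\{\dist(u(x),\Lambda)\leq M\omega\}}
\end{equation}
for all $x\notin K$, where $\omega=\omega_K(y(x),t)$. If $j=d$, then $\Lambda=\{0\}$ and the last factor vanishes when $\omega<1/M$. This proves the final assertion.

In general, isotropy allows us to replace $K$ by $\rho K$ with $\rho$ independent of $K$. After the substitution $x\mapsto\rho x$, the only change on the right of \eqref{pointwise} is that $u(x)$ becomes $\rho u(x)$. Since $P(\dist(\rho u,\Lambda)\leq\delta)\leq M\delta^j$ for every unit vector $u$ and every $\delta>0$, \eqref{loc} and \eqref{steiner} yield
\[
\Big|\sum_ic_iED(K,aS_i)\Big|\leq ME\sum_{m=1}^d\int_{\partial K}\omega^j\Big(\frac{t\omega}4\Big)^md\mu_m
\leq ME\sum_{m=1}^dt^m\int_{\partial K}\omega^{j+1}d\mu_m .
\]
The last expression is $M\Omega_j(t)$.
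\end{proof}

\begin{cor}\label{expansion}
Let $\sum_ic_iS_i$ have order $j$, and put $A_m=\sum_ic_iV_m(\conv S_i)$, with $A_{d+1}=0$. If $(R_k)$ holds and $1\leq j\leq k$, then
\[
\gamma\sum_ic_iEV_d(K\oplus a\check S_i)=A_jx_ja^j+o(a^j).
\]
Under Condition~\ref{cond2}, the left hand side is $A_jx_ja^j+A_{j+1}x_{j+1}a^{j+1}+O(a^{j+2})$ for every $0\leq j\leq d$.
\end{cor}

\begin{proof}
By \eqref{kin} and \eqref{lowV}, the left hand side equals
\[
\sum_{m\geq j}A_mx_ma^m-\gamma\sum_ic_iED(K,aS_i).
\]
If $\Omega_k(t)=o(t^k)$ and $j\leq k$, then H\"older's inequality gives
\[
\Omega_j(t)\leq\Omega_k(t)^{\frac{j+1}{k+1}}(Mt)^{\frac{k-j}{k+1}}=o\big(t^{j+\frac{2(k-j)}{k+1}}\big)=o(t^j),
\]
and we apply \eqref{defbound}. Under the second form of $(R_d)$, this argument covers $j<d$, and the last assertion of Proposition~\ref{cancel} covers $j=d$. Under Condition~\ref{cond2} we use Lemma~\ref{suff}(ii).
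\end{proof}

We now construct combinations of high order from the vertices of a single cell. Let $v_1,\dots,v_d$ be a basis of $\R^d$. For $J\subseteq I\subseteq[d]$ put
\[
Q_I(J)=\Big(\bigoplus_{i\in I}\{0,v_i\}\Big)\setminus\{v_i\mid i\in I\setminus J\}.
\]
This set always contains $0$ and the points $v_i+v_l$ with distinct $i,l\in I$. Given $\lambda\vdash k$ with $1\leq k\leq d$, split $[k]$ into consecutive blocks $I_1,\dots,I_\ell$ of sizes $\lambda_1,\dots,\lambda_\ell$, and define
\begin{equation}\label{SJ}
S^\lambda_J=\bigoplus_{b=1}^\ell Q_{I_b}(J\cap I_b),\qquad J\subseteq[k].
\end{equation}
For a function $g$ of $J\subseteq[k]$ and for $H\subseteq[k]$, we write
\[
\Delta_Hg(J)=\sum_{J\subseteq H}(-1)^{|H\setminus J|}g(J).
\]
On the left, $J$ is a dummy variable.

\begin{lem}\label{order}
For every $H\subseteq[k]$, the combination $\Delta_HS^\lambda_J$ has order $|H|$.
\end{lem}

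\begin{proof}
Suppose that the combination does not cancel at $u$. Support sets are additive under Minkowski sums. Hence, for each block $I$ meeting $H$, the combination $\Delta_{H\cap I}Q_I(J)$ does not cancel at $u$.

If $|H\cap I|=1$, then one of the two support sets involved has more than one point. So $u$ is orthogonal to one of finitely many non-zero vectors in $\spa\{v_i\mid i\in I\}$.

Let $|H\cap I|\geq2$ and write $u_i=\langle u,v_i\rangle$. If $u_i<h(Q_I(\emptyset),u)$ for some $i\in H\cap I$, then $v_i$ lies in none of the support sets, and the terms $J$ and $J\cup\{i\}$ cancel in pairs. Thus every $i\in H\cap I$ satisfies $u_i\geq0$ and $u_i\geq u_i+u_l$ for all $l\in I\setminus\{i\}$. As $H\cap I$ has at least two elements, $u_i=0$ for all $i\in H\cap I$.

In both cases $u$ is orthogonal to one of finitely many subspaces of $\spa\{v_i\mid i\in I\}$ of dimension $|H\cap I|$. The sum of these subspaces over all blocks is direct and has dimension $|H|$.
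\end{proof}

For non-empty $H\subseteq[k]$, let $\alpha_H=\Delta_HV_{|H|}(\conv S_J^\lambda)$. Define
\[
T_\lambda(a)=\Delta_{[k]}\,p_a(S_J^\lambda),\qquad
P_\lambda=\sum_{\mathcal A}\prod_{H\in\mathcal A}(-\alpha_Hx_{|H|})\in\mathcal P_k,
\]
where $\mathcal A$ runs through the partitions of the set $[k]$.

\begin{prop}\label{Tprop}
Let $\lambda\vdash k$. If $(R_k)$ holds, then
\[
T_\lambda(a)=e^{-x_0}P_\lambda a^k+o(a^k).
\]
Under Condition~\ref{cond2}, $T_\lambda(a)=e^{-x_0}(P_\lambda a^k+P'_\lambda a^{k+1})+O(a^{k+2})$ with a polynomial $P'_\lambda\in\mathcal P_{k+1}$ that does not depend on the model.
\end{prop}

\begin{proof}
Let $G_H=\gamma\Delta_HEV_d(K\oplus a\check S_J^\lambda)$ and $\zeta_H=e^{-G_H}-1$. By M\"obius inversion, $\gamma EV_d(K\oplus a\check S^\lambda_J)=\sum_{H\subseteq J}G_H$. Hence \eqref{exp} becomes
\[
p_a(S_J^\lambda)=e^{-G_\emptyset}\prod_{\emptyset\neq H\subseteq J}(1+\zeta_H).
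\]
Expanding the product and applying $\Delta_{[k]}$, we obtain
\begin{equation}\label{covers}
T_\lambda(a)=e^{-G_\emptyset}\sum_{\mathcal A}\prod_{H\in\mathcal A}\zeta_H,
\end{equation}
where $\mathcal A$ now runs through all families of non-empty sets with union $[k]$.

By Lemma~\ref{order} and Corollary~\ref{expansion}, $\zeta_H=-\alpha_Hx_{|H|}a^{|H|}+o(a^{|H|})$. Moreover, $G_\emptyset=x_0+O(a)$ by \eqref{kin}. A family that is not a partition has $\sum_{H\in\mathcal A}|H|>k$, so the first claim follows.

Under Condition~\ref{cond2}, Corollary~\ref{expansion} gives one more term in each factor. The coefficient of $a^{|H|+1}$ in $\zeta_H$ is a fixed element of $\mathcal P_{|H|+1}$, with remainder $O(a^{|H|+2})$, and
\[
e^{-G_\emptyset}=e^{-x_0}\big(1-V_1(\conv S^\lambda_\emptyset)x_1a\big)+O(a^2).
\]
Inserting this in \eqref{covers} proves the second claim.
\end{proof}

It remains to compute the $\alpha_H$. Let $\Phi$ be the standard normal distribution function, and put
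\begin{equation}\label{sigma}
\sigma(I)=\sqrt{2\pi}\int_0^\infty\prod_{i\in I}\Phi(-s/|v_i|)\,ds>0 .
\end{equation}

\begin{lem}\label{alpha}
If $H$ contains two elements of the same block, then $\alpha_H=0$. If it does not, and if the basis is orthogonal, then $\alpha_H=\prod_{b:\,H\cap I_b\neq\emptyset}\sigma(I_b)$.
\end{lem}

\begin{proof}
Let $i,l$ be distinct elements of a block $I$ and let $J\subseteq I\setminus\{i,l\}$. Put $L_1=\conv Q_I(J\cup\{i\})$ and $L_2=\conv Q_I(J\cup\{l\})$. In a convex combination, equal weights on $v_i$ and $v_l$ can be moved to $0$ and $v_i+v_l$. Therefore
\[
L_1\cup L_2=\conv Q_I(J\cup\{i,l\}).
\]
Write again $u_i=\langle u,v_i\rangle$. Since $h(Q_I(J),u)\geq\max\{0,u_i+u_l\}$, at most one of $u_i$ and $u_l$ exceeds $h(Q_I(J),u)$. Therefore $L_1\cap L_2=\conv Q_I(J)$. For every convex body $L'$, the functional $L\mapsto V_m(L\oplus L')$ is additive \cite[Lemma 3.1.1]{schneider}. So the terms of $\alpha_H$ cancel in groups of four when $i,l\in H$.

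Now let the basis be orthogonal and let $i\in I$. The number $u_i$ can exceed $h(Q_I(\emptyset),u)$ only if $u_i>0$ and $u_l<0$ for all $l\in I\setminus\{i\}$. In that case $h(Q_I(\emptyset),u)$ is the largest of $0$ and the numbers $u_i+u_l$. Hence
\[
h(Q_I(\{i\}),u)-h(Q_I(\emptyset),u)=\Big(\min\big(\{u_i\}\cup\{-u_l\mid l\in I\setminus\{i\}\}\big)\Big)^+ .
\]
For a standard normal vector $u$ the $u_l$ are independent. Thus \eqref{gauss} gives
\[
V_1(\conv Q_I(\{i\}))-V_1(\conv Q_I(\emptyset))=\sigma(I).
\]
By multiplicativity, $\Delta_H\sum_mt^mV_m(\conv S_J^\lambda)$ is a product over the blocks. A block missing $H$ contributes $1+O(t)$, and a block $I$ meeting $H$ once contributes $\sigma(I)t+O(t^2)$. The claim follows by taking the coefficient of $t^{|H|}$.
\end{proof}

\section{Applications to digital images}\label{dig}

In this section $Z$ need not be isotropic.

\subsection{Local algorithms}

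Let $\La$ be the lattice with basis $v_1,\dots,v_d$, and let
\[
C^n=\Big\{\sum_{i=1}^dm_iv_i\ \Big|\ m_i\in\{0,\dots,n-1\}\Big\}.
\]
An $n\times\dots\times n$ configuration is a partition of $C^n$ into a black set $B$ and a white set $W$. Fix a compact convex window $A$ with interior points. Let $N$ be the number of $z\in a\La$ with $z+aC^n\subseteq A$. Let $N_W$ be the number of these for which $(z+aC^n)\setminus Z=z+aW$. As in \cite{HS}, a local algorithm with weights $w(W)\in\R$ is the estimator
\[
\hat V_q=a^{q-d}\sum_{W\subseteq C^n}w(W)\frac{N_W}{N}.
\]
It is asymptotically unbiased for $Z$ if $E\hat V_q\to\Vb_q(Z)$ as $a\to0$.

Every set of weights can be written uniquely as $w(W)=\sum_{S\subseteq W}c_S$. By stationarity,
\begin{equation}\label{mean}
E\hat V_q=a^{q-d}\sum_{S\subseteq C^n}c_S\,p_a(S).
\end{equation}
The fraction of black points is an unbiased estimator of $\Vb_d(Z)$, so we only consider $q<d$.

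\subsection{Boolean models with the same configuration probabilities}

The idea is to deform a ball, at constant volume, near a normal direction that is orthogonal to no non-zero difference of points in the cell.

\begin{lem}\label{twin}
For every finite set $C\subseteq\R^d$ there is a convex body $K'$ with $C^\infty$ boundary of positive curvature, which is not centrally symmetric, such that
\[
V_d(K'\oplus a\check S)=V_d(B^d\oplus a\check S)
\]
for all $S\subseteq C$ and all sufficiently small $a\geq0$.
\end{lem}

\begin{proof}
Choose a unit vector $u_0$ that is orthogonal to no non-zero element of $C\oplus\check C$. Let $\mathcal V^+=\{v\in C\oplus\check C\mid\langle u_0,v\rangle>0\}$. Choose $\delta\in(0,1/4)$ such that $\langle x,v\rangle>0$ for all $v\in\mathcal V^+$ and all $x\in U=B(u_0,3\delta)$.

Let $\varphi\neq0$ be a smooth function on $S^{d-1}$ with integral zero and support in $B(u_0,\delta)$. Let $K'$ have the radial function $(1+\eta\varphi)^{1/d}$. Then $V_d(K')=\kappa_d$. For small $\eta>0$, the body $K'$ is convex with positive curvature, and $K'\triangle B^d\subseteq B(u_0,2\delta)$. Moreover, the gauge function of $K'$, like that of $B^d$, has positive derivative on $U$ in every direction $v\in\mathcal V^+$.

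We have $h(K',u)=h(K',-u)=1$ for all unit vectors $u$ close to $u_0^\perp$. So a centre of symmetry would have to be the origin. This is impossible, since $\varphi$ is not even.

Let $a\diam C\leq\delta$, let $S\subseteq C$ be non-empty, and let $s_0$ minimise $\langle u_0,\cdot\rangle$ on $S$. We claim that, for every $z$, the number
\[
\one_{\{(z+aS)\cap X\neq\emptyset\}}-\one_{\{z+as_0\in X\}}
\]
is the same for $X=K'$ and $X=B^d$. This is clear if $z+aS$ misses $K'\triangle B^d$. Otherwise $z+aS\subseteq U$. Then both gauge functions attain their minimum over $z+aS$ at $z+as_0$, and both numbers are zero. Integrating over $z$ and using $V_d(K')=V_d(B^d)$ completes the proof.
\end{proof}

\begin{thm}\label{noniso}
Let $\La$ and $n$ be given. There are Boolean models $Z$ and $Z'$ satisfying Condition~\ref{cond2} such that $Z\cap aC^n$ and $Z'\cap aC^n$ have the same law for all small $a$, while $\Vb_q(Z)\neq\Vb_q(Z')$ for all $q<d$.

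In particular, no local algorithm for $\Vb_q$ with $q<d$ is asymptotically unbiased for all Boolean models satisfying Condition~\ref{cond2}, even if the weights may depend on $a$.
\end{thm}

\begin{proof}
Take $K'$ from Lemma~\ref{twin} with $C=C^n$. Let $Z$ and $Z'$ have the deterministic grains $B^d$ and $K'$ and the same intensity $\gamma$. The laws agree by \eqref{exp} and \eqref{IE}.

Among convex bodies of given positive volume, only balls minimise $V_q$ for $1\leq q\leq d-1$ \cite[Chapter 7]{schneider}. So $V_q(K')>V_q(B^d)$ for these $q$. Since $K'$ is not centrally symmetric, the Brunn--Minkowski inequality is strict:
\[
V_d(K'\oplus\check K')>2^d\kappa_d=V_d(B^d\oplus B^d).
\]
By \eqref{specific} and \eqref{specific0}, $e^{\gamma\kappa_d}(\Vb_q(Z')-\Vb_q(Z))$ is therefore a non-zero polynomial in $\gamma$ for every $q<d$. Hence all but finitely many $\gamma$ have the required property.
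\end{proof}

In the design based setting, a fixed compact set $X$ is observed on a uniformly translated lattice. A local algorithm is then a weighted sum of the counts of the configurations with $B\neq\emptyset$. The next result was proved in \cite[Theorem 1.4]{am3} for $q\geq d-2$ and homogeneous weights. The other cases were left open there.

\begin{cor}
For $1\leq q\leq d-1$, no design based local algorithm for $V_q$ is asymptotically unbiased for all smooth convex bodies, however its weights depend on $a$.
\end{cor}

\begin{proof}
The mean count of a configuration with $B\neq\emptyset$ is
\[
\frac1{a^d\det\La}\sum_{S\subseteq B}(-1)^{|S|+1}V_d\big(X\oplus a(\check S\cup\check W)\big).
\]
For small $a$ this is the same for $X=B^d$ and $X=K'$, but $V_q(K')>V_q(B^d)$.
\end{proof}

\section{Asymptotically unbiased estimators for isotropic Boolean models}\label{isotropy}

The sets \eqref{SJ} lie in $C^2$. By \eqref{mean}, each $a^{-k}T_\lambda(a)$ is therefore the mean of a $2\times\dots\times2$ algorithm. We combine these algorithms so as to reproduce the Miles formulas.

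Let $e_j$ and $m_\lambda$ be the elementary and the monomial symmetric polynomials in $d$ variables. For $k\leq d$, the $m_\lambda$ with $\lambda\vdash k$ form a basis of the homogeneous symmetric polynomials of degree $k$ with integer coefficients, and so do the products $e_{\lambda_1}\cdots e_{\lambda_\ell}$ \cite[Section I.2]{macdonald}. Define $\theta\in\mathbb C^d$, up to order, by
\[
\prod_{i=1}^d(1+\theta_it)=\sum_{j=0}^d\frac{t^j}{\beta_j},\qquad\text{that is,}\quad e_j(\theta)=\frac1{\beta_j}.
\]
Then $m_\lambda(\theta)$ is an integer polynomial in the numbers $1/\beta_j$, and in particular it is real. For $k=d-q$ and $W\subseteq C^2$, put
\begin{equation}\label{weights}
w^{(q)}(W)=-\frac{\beta_d}{\beta_q}\sum_{\lambda\vdash k}\frac{m_\lambda(\theta)}{\prod_b\lambda_b!\,\sigma(I_b)^{\lambda_b}}\sum_{J\subseteq[k]}(-1)^{k-|J|}\one_{\{S_J^\lambda\subseteq W\}},
\end{equation}
with $S_J^\lambda$ from \eqref{SJ} and $\sigma$ from \eqref{sigma}.

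\begin{thm}\label{main}
Let $v_1,\dots,v_d$ be orthogonal and let $0\leq q<d$. The local algorithm with the weights \eqref{weights} satisfies
\[
\lim_{a\to0}E\hat V_q=\Vb_q(Z)
\]
for every stationary, isotropic Boolean model satisfying $(R_{d-q})$. Under Condition~\ref{cond2} the bias is $O(a)$. If $q\geq1$, there are also $2\times\dots\times2$ weights whose bias is $O(a^2)$ for all isotropic models satisfying Condition~\ref{cond2}.
\end{thm}

\begin{proof}
Consider the symmetric power series
\[
\mathcal E(s)=\exp\Big(-\sum_{j=1}^dx_je_j(s)\Big),\qquad s=(s_1,\dots,s_d),
\]
and write its homogeneous part of degree $k$ as $\mathcal E_k(s)=\sum_{\lambda\vdash k}Y_\lambda m_\lambda(s)$.

Fix $\lambda\vdash k$. Substitute $s_b=\sum_{i\in I_b}\tau_i$ for $b\leq\ell$ and $s_b=0$ for $b>\ell$. We compute the coefficient of $\tau_1\cdots\tau_k$ in two ways. First, only the monomial $s_1^{\lambda_1}\cdots s_\ell^{\lambda_\ell}$ contributes, so the coefficient is $Y_\lambda\prod_b\lambda_b!$. Second, $e_j(s)$ is the sum of $\prod_{i\in H}\tau_i$ over the $j$-element sets $H$ that meet each block at most once. So the coefficient is the sum of $\prod_{H\in\mathcal A}(-x_{|H|})$ over the partitions $\mathcal A$ of $[k]$ into such sets.

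By Lemma~\ref{alpha}, only these partitions contribute to $P_\lambda$, and each of them has $\prod_{H\in\mathcal A}\alpha_H=\prod_b\sigma(I_b)^{\lambda_b}$. Hence
\begin{equation}\label{PY}
P_\lambda=Y_\lambda\prod_b\lambda_b!\,\sigma(I_b)^{\lambda_b}.
\end{equation}
Now \eqref{mean}, \eqref{weights} and Proposition~\ref{Tprop} give
\[
\lim_{a\to0}E\hat V_q=-\frac{\beta_d}{\beta_q}e^{-x_0}\sum_{\lambda\vdash k}Y_\lambda m_\lambda(\theta)=-\frac{\beta_d}{\beta_q}e^{-x_0}\mathcal E_k(\theta).
\]
Since $\mathcal E_k(\theta)=[t^k]\mathcal E(t\theta)$ and $e_j(t\theta)=t^j/\beta_j$, this equals $\Vb_q(Z)$ by \eqref{Miles}.

Under Condition~\ref{cond2}, Proposition~\ref{Tprop} shows that the bias is $ae^{-x_0}P'+O(a^2)$ for a fixed $P'\in\mathcal P_{k+1}$. To remove the first term, note that $\mathcal E_k$ is a sum, with non-zero coefficients, of the products $\prod_bx_{\lambda_b}e_{\lambda_b}(s)$ over all $\lambda\vdash k$. The change between the two bases of symmetric polynomials is invertible. Together with \eqref{PY}, this shows that
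\begin{equation}\label{basis}
\{P_\lambda\mid\lambda\vdash k\}\text{ is a basis of }\mathcal P_k\text{ for every }1\leq k\leq d .
\end{equation}
If $q\geq1$, then $k+1\leq d$ and we can write $P'=\sum_{\lambda\vdash k+1}b_\lambda P_\lambda$. Subtract
\[
\sum_{\lambda\vdash k+1}b_\lambda\,\Delta_{[k+1]}\one_{\{S^\lambda_J\subseteq W\}}
\]
from the weights. By Proposition~\ref{Tprop}, this subtracts $ae^{-x_0}P'+O(a^2)$ from the mean.
\end{proof}

\subsection{The 3D situation}

Let $\La=\Z^3$. Then $(\beta_1,\beta_2,\beta_3)=(2,2\pi,8\pi)$, and the values $m_\lambda(\theta)$ are as follows.
\[
\begin{array}{c|cccccc}
\lambda&(1)&(1,1)&(2)&(1,1,1)&(2,1)&(3)\\ \hline
m_\lambda(\theta)\rule{0pt}{3ex}&\frac12&\frac1{2\pi}&\frac14-\frac1\pi&\frac1{8\pi}&-\frac1{8\pi}&\frac{\pi-3}{8\pi}
\end{array}
\]
By the proof of Lemma~\ref{alpha}, the constant $\sigma_j=\sigma([j])$ is the loss in $V_1$ when one vertex of the $j$-dimensional unit cube is deleted. Thus
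\[
\sigma_1=1,\qquad\sigma_2=1-\frac1{\sqrt2},\qquad\sigma_3=\frac34-\frac{3\sqrt2}{2\pi}\arctan\sqrt2 .
\]

Averaging the weights over the rotations of the cube does not change the mean, and it gives short formulas. For a configuration, let
\begin{itemize}
\item $n_j$, for $0\leq j\leq3$, be the number of $j$-dimensional faces of the cube all of whose vertices are white;
\item $n_{\rm f}$ be the number of square faces with exactly two white vertices, these being diagonally opposite;
\item $n_{\rm e}$ be the number of coordinate directions in which exactly two of the four edges are entirely white, these being diagonally opposite;
\item $n_*$ be $1$ if the black vertices are exactly the three neighbours of one vertex, and $0$ otherwise.
\end{itemize}
By inclusion and exclusion, $T_{(2)}=En_{\rm f}/12$, $T_{(2,1)}=En_{\rm e}/6-En_{\rm f}/12$ and $T_{(3)}=-En_*/8$. The averaged weights are therefore
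\begin{equation}\label{w3D}
\begin{aligned}
\tilde w^{(2)}&=\frac{n_0}4-\frac{n_1}6,\\
\tilde w^{(1)}&=-\frac{n_0}4+\frac{n_1}3-\frac{n_2}3+\frac{(4-\pi)(3+2\sqrt2)}{12}\,n_{\rm f},\\
\tilde w^{(0)}&=\frac{n_0}8-\frac{n_1}4+\frac{n_2}2-n_3+\frac{3+2\sqrt2}{12}(2n_{\rm e}-n_{\rm f})+\frac{\pi-3}{48\,\sigma_3^3}\,n_* .
\end{aligned}
\end{equation}

\begin{rem}
The first four terms of $\tilde w^{(0)}$ form the classical cubical Euler count. Its mean tends to $e^{-x_0}(x_3-3x_1x_2+x_1^3)$, in agreement with the computations for balls in \cite{nagel,HS}. The true value is $e^{-x_0}(x_3-2x_1x_2+\frac\pi6x_1^3)$, and the last two terms of $\tilde w^{(0)}$ supply the difference. They involve only configurations whose black and white points cannot be separated by a plane. That such configurations detect the interaction of different grains was observed in \cite{am,HS}.
\end{rem}

\subsection{General lattices}

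Orthogonality was only needed to evaluate the $\alpha_H$.

\begin{thm}\label{general}
Let $k=d-q\geq1$. On every lattice there is, for some $n$, a local algorithm that is asymptotically unbiased for $\Vb_q(Z)$ for all isotropic Boolean models satisfying $(R_k)$. One can take $n=2$ for Lebesgue almost every basis, and for every basis if $k\leq3$.
\end{thm}

\begin{proof}
Call a basis \emph{good} if the $P_\lambda$ with $\lambda\vdash k$ span $\mathcal P_k$. For a good basis, \eqref{Miles}, \eqref{mean} and Proposition~\ref{Tprop} provide an algorithm with $n=2$.

Let $\Xi$ be the matrix with columns $v_1,\dots,v_d$, and let $P$ be a fixed polytope. The rows of $\Gamma\Xi$ are normal with covariance $\Xi^\top\Xi$. By \eqref{gauss}, $V_m(\Xi P)$ is thus the integral of a fixed function of polynomial growth against a normal density that depends analytically on $\Xi\in GL(d)$. So the determinant of the coefficient matrix of the $P_\lambda$ is real analytic on $GL(d)$. By \eqref{basis} it is non-zero at all orthogonal matrices, and these meet both components of $GL(d)$. Hence the good bases form an open set of full measure.

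This set is invariant under scaling, because $P_\lambda$ is homogeneous of degree $k$ in $\Xi$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Any lattice contains vectors within a bounded distance of $t\mathbf e_1,\dots,t\mathbf e_d$, and for large $t$ these form a good basis of $\R^d$. The sets \eqref{SJ} built from these vectors lie in a lattice translate of $C^n$ for some $n$. This proves the first assertion.

Finally, let $k\leq3$ and let the basis be arbitrary. All $\alpha_{\{i\}}$ are positive, since $V_1$ is strictly monotone. By Lemma~\ref{alpha}, $P_{(k)}$ is a non-zero multiple of $x_1^k$. The coefficient of $x_k$ in $P_{(1,\dots,1)}$ is $-V_k(\bigoplus_{i\leq k}[0,v_i])\neq0$. This settles $k\leq2$.

For $k=3$, the polynomial $P_{(2,1)}$ does not contain $x_3$, and its coefficient of $x_1x_2$ is $\alpha_{\{1\}}\alpha_{\{2,3\}}+\alpha_{\{2\}}\alpha_{\{1,3\}}$. Let $\Pi$ be the orthogonal projection onto $v_3^\perp$. From $V_2(P\oplus[0,v_3])=V_2(P)+|v_3|V_1(\Pi P)$ we get, for $i=1,2$,
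\[
\alpha_{\{i,3\}}=|v_3|\Big(V_1\big(\Pi\conv Q_{[2]}(\{i\})\big)-V_1\big(\Pi\conv Q_{[2]}(\emptyset)\big)\Big)>0,
\]
since $\Pi$ is injective on $\spa\{v_1,v_2\}$. So the coefficient matrix is triangular with non-zero diagonal.
\end{proof}

\section{Boolean models with parallelotopes as grains}\label{para}

Since $(R_1)$ always holds, the specific surface area of an isotropic model can be estimated without any regularity assumption, as was known \cite{nagel}. We now show that this fails for every $q\leq d-2$. Polytopes also provide the counterexamples in the design based results of \cite{kampf2,am3}. In our setting the obstruction is that the average over rotations makes the limit of the mean depend too smoothly on the facet normals.

\begin{thm}\label{nopara}
Let $q\leq d-2$. For every local algorithm $\hat V_q$ there are a parallelotope $K_0$ and an intensity $\gamma$ such that $\hat V_q$ is not asymptotically unbiased for the Boolean model with typical grain $\rho K_0$.
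\end{thm}

\begin{proof}
Let $k=d-q\geq2$, and suppose that $\hat V_q$ is asymptotically unbiased for all these models. For $\tau\neq0$ and $b_1,\dots,b_d>0$, put $u_1=\mathbf e_2+\tau\mathbf e_1$, $u_i=\mathbf e_i$ for $i\geq2$, and
\[
K_0=\{x\in\R^d\mid0\leq\langle x,u_i\rangle\leq b_i,\ i=1,\dots,d\}.
\]
Let $\wid(T,u)=h(T,u)+h(T,-u)$. For non-empty $T\subseteq C^n$ and small $a$, uniformly in $\rho$,
\[
V_d(\{z\mid z+aT\subseteq\rho K_0\})=\frac1{|\tau|}\prod_{i=1}^d\big(b_i-a\wid(T,\rho u_i)\big).
\]
By inclusion and exclusion, $g_S(a)=EV_d(\rho K_0\oplus a\check S)$ is thus a polynomial in $a$ for small $a$, with $g_S(0)=V_d(K_0)$ for $S\neq\emptyset$. With the $c_S$ from \eqref{mean},
\begin{equation}\label{gS}
\sum_{S\neq\emptyset}c_Sg_S(a)=\frac1{|\tau|}\sum_{T\neq\emptyset}c'_T\,E\prod_{i=1}^d\big(b_i-a\wid(T,\rho u_i)\big),
\end{equation}
where $c'_T=(-1)^{|T|+1}\sum_{S\supseteq T}c_S$ depends only on the algorithm.

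For small $a$, the function $a^kE\hat V_q=c_\emptyset+\sum_{S\neq\emptyset}c_Se^{-\gamma g_S(a)}$ is a power series in $a$. Its coefficient of $a^k$ must be $\Vb_q(Z)$. After multiplication by $e^{\gamma V_d(K_0)}$, this is an identity between polynomials in $\gamma$. Comparing the linear terms by means of \eqref{specific}, we find
\[
V_q(K_0)=-[a^k]\sum_{S\neq\emptyset}c_Sg_S(a).
\]
In this identity, set $b_i=1$ for $i>k$ and let $b_1,\dots,b_k\to0$. Then $K_0$ tends to a $q$-dimensional unit cube, so the left hand side tends to $1$. By \eqref{gS},
\begin{equation}\label{abs}
|\tau|=(-1)^{k+1}\sum_{T\neq\emptyset}c'_T\,E\Big[\wid(T,\rho\mathbf e_2+\tau\rho\mathbf e_1)\prod_{i=2}^k\wid(T,\rho\mathbf e_i)\Big]
\end{equation}
for all $\tau\neq0$, and by continuity also for $\tau=0$.

The function $\wid(T,\cdot)$ is Lipschitz and piecewise linear, so it is a.s.\ differentiable at $\rho\mathbf e_2$. By dominated convergence, the right hand side of \eqref{abs} is differentiable at $\tau=0$. The left hand side is not, which is a contradiction.
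\end{proof}

\begin{rem}
For a polytope and small $t$, $\omega_K(y,t)$ vanishes unless $y$ is within distance $Mt$ of a $(d-2)$-dimensional face. The models in Theorem~\ref{nopara} therefore satisfy $\Omega_2(t)=O(t^2)$. So the assumption $\Omega_2(t)=o(t^2)$ in Theorem~\ref{main} for $q=d-2$ cannot be weakened to $\Omega_2(t)=O(t^2)$, for any choice of local algorithm.
\end{rem}

\end{document}
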